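\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Least Extension Complexity of a Symmetric Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xc(P)$ be the least number of facets of a polytope that projects onto a given $d$-polytope $P$, and let $s(P)$ be the Minkowski asymmetry of $P$. We prove that $\xc(P)\geq(1+1/s(P))\,d$ and find all cases of equality; in particular, the least extension complexity of a centrally symmetric $d$-polytope is exactly $2d$. We use the inequality to bound the size of approximate linear formulations and the distance from projections of sections of a simplex to symmetric bodies.
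\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a convex polytope of dimension $d\geq1$, and let $\xc(P)$ be its extension complexity, the least number of facets of a polytope that projects onto $P$. In this paper we determine how small $\xc(P)$ can be when $P$ is centrally symmetric. The answer is $2d$: even with auxiliary variables, no symmetric polytope can be described by fewer inequalities than the cube. More generally, we prove that $-P\subseteq sP$ implies $\xc(P)\geq(1+1/s)\,d$, and we classify the polytopes that attain equality. We then apply the inequality to approximate formulations and to projections of sections of a simplex. An appendix carries the method over to semidefinite extensions.

Fiorini, Kaibel, Pashkovich and Theis \cite{FKPT} showed that the $d$-cube has extension complexity $2d$. For an arbitrary symmetric polytope of large dimension, the best lower bounds known to us come from Goemans' observation \cite{Goemans} that $P$ has at most $2^{\xc(P)}$ faces. Bondarenko and Poliakova \cite{BP} recently proved that there are more than $2.01^{d}$ faces and announced an improvement to $2.4^{d}$; these give $\xc(P)>1.007\,d$ and $\xc(P)>1.26\,d$, respectively. Kalai's $3^{d}$ conjecture \cite{Kalai} would give $\xc(P)\geq d\log_{2}3\approx1.585\,d$. We establish the sharp form of this consequence of Kalai's conjecture, but not the conjecture itself.

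The closest earlier result is due to Gluskin and Litvak \cite{GL}, who proved that a $d$-polytope with $d+r$ vertices has asymmetry at least $d/r$. This is our inequality with the number of vertices in place of $\xc(P)$, which can be exponentially smaller. One cannot simply apply their result or its polar to an extension of $P$, since an extension of a symmetric polytope may be as asymmetric as a simplex. Our proof borrows two devices from interior point methods: Sonnevend's analytic center \cite{Sonnevend} and the symmetric primal-dual scaling (see \cite{NT}).

\section{Extensions of a Polytope}

An \emph{extension} of $P$ is a polytope $Q$ together with an affine map of $Q$ onto $P$. Its \emph{size} is the number of facets of $Q$, and $\xc(P)$ is the least size of an extension. By a theorem of Yannakakis \cite{Yannakakis}, $\xc(P)$ is also the nonnegative rank of the slack matrix of $P$.

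The \emph{Minkowski asymmetry} $s(P)$ is the least $s>0$ for which there is a point $z$ with $-(P-z)\subseteq s(P-z)$. It is an affine invariant with $1\leq s(P)\leq d$, and $s(P)=1$ exactly when $P$ is centrally symmetric \cite{Grunbaum}. In this section we fix a $d$-polytope $P\subset\R^{d}$ and a number $s>0$ such that
\begin{equation}\label{asym}
-P\subseteq sP.
\end{equation}

We give $\R^{N}$ its standard inner product and norm and write $\one=(1,\ldots,1)$. For $X\subseteq\R^{N}$, let $X_{+}$ be the set of points of $X$ with nonnegative coordinates. A vector $u$ is \emph{positive} if every $u_{i}>0$, in which case $u^{-1}=(1/u_{1},\ldots,1/u_{N})$.

\begin{definition}\label{presentation}
A \underline{presentation of $P$ of size $N$} consists of a linear subspace $L\subseteq\R^{N}$ containing a positive vector and a linear map
\[
\varphi=(\tau,\pi):L\rightarrow\R\times\R^{d}
\]
such that $\tau>0$ on $L_{+}\setminus\{0\}$ and
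\[
P=\{\pi(a)\mid a\in L_{+},\ \tau(a)=1\}.
\]
\end{definition}

An extension of size $N$ yields a presentation of size $N$. Indeed, suppose that $Q$ is full-dimensional in $\R^{n}$. Since $n\geq1$, the cone over $\{1\}\times Q$ is a pointed cone in $\R^{n+1}$ with $N$ facets. Its facet functionals embed $\R^{n+1}$ as a subspace $L\subseteq\R^{N}$ and carry the cone onto $L_{+}$. We take $\varphi$ to be the homogenization of the map $Q\rightarrow P$.

Given a presentation, put $K=\ker\varphi$. Since $P$ has dimension $d$, the map $\varphi$ is onto and $\dim L-\dim K=d+1$. Define the \emph{primal} and \emph{dual fibers}
\begin{align*}
F&=\{a\in L_{+}\mid\varphi(a)=(1,0)\},\\
F'&=\{c\in\R_{+}^{N}\mid\langle a,c\rangle=\tau(a)\text{ for all }a\in L\}.
\end{align*}
Thus $F$ consists of the points of the extension above the origin, and $F'$ consists of the ways to derive the trivial inequality $1\geq0$ from the $N$ given ones. We have $F'\subseteq K^{\perp}$ because $\tau$ vanishes on $K$.

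Both fibers contain positive vectors. For $F$, choose a positive $a\in L$ with $\tau(a)=1$. By (\ref{asym}) there is a $b\in L_{+}$ with $\varphi(b)=(1,-\pi(a)/s)$, and then $(a+sb)/(1+s)$ is a positive vector in $F$. For $F'$, use compactness to choose $\varepsilon>0$ such that $\tau(a)\geq\varepsilon\langle a,\one\rangle$ on $L_{+}$. By Farkas' lemma there is a $c\in\R_{+}^{N}$ with
\[
\tau(a)-\varepsilon\langle a,\one\rangle=\langle a,c\rangle\qquad\text{for all }a\in L,
\]
and $c+\varepsilon\one$ is a positive vector in $F'$. Since $\langle e,e'\rangle=1$ for all $e\in F$ and $e'\in F'$, a positive vector in either fiber shows that the other fiber is bounded.

Now let $c\in(K^{\perp})_{+}$. The functional $\langle\,\cdot\,,c\rangle$ on $L$ factors through $\varphi$, so there is an affine function $\ell$ on $\R^{d}$ with $\langle a,c\rangle=\ell(\pi(a))$ whenever $a\in L$ and $\tau(a)=1$. This function is nonnegative on $P$, and $\ell(0)=\langle e,c\rangle$ for every $e\in F$. If $x\in P$, then $-x/s\in P$, and therefore
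\[
\ell(x)\leq\ell(x)+s\,\ell(-x/s)=(1+s)\,\ell(0).
\]
By homogeneity, $\langle a,c\rangle\leq(1+s)\,\tau(a)\langle e,c\rangle$ for all $a\in L_{+}$. We have proved:

\begin{proposition}\label{fibers}
The fibers of a presentation of $P$ are polytopes containing positive vectors, with $F\subseteq L$ and $F'\subseteq K^{\perp}$. For all $e\in F$ and $e'\in F'$,
\[
F=(e+K)_{+},\qquad F'=(e'+L^{\perp})_{+},\qquad\langle e,e'\rangle=1,
\]
and
\begin{equation}\label{pairing}
\langle a,c\rangle\leq(1+s)\,\langle a,e'\rangle\langle e,c\rangle
\qquad\text{for all }a\in L_{+},\ c\in(K^{\perp})_{+}.
\end{equation}
\end{proposition}

\section{A Lower Bound on $\xc(P)$}\label{bound}

The idea is to evaluate (\ref{pairing}) on the diagonal $a=c$. A vector in $L_{+}$ represents a point of $P$, and a vector in $(K^{\perp})_{+}$ represents an inequality valid on $P$. The suitably normalized vectors that do both form a $d$-dimensional polytope in $\R^{N}$, which (\ref{pairing}) confines to a ball. Its vertices have at most $N-d$ nonzero coordinates, so they tend to be long when $N-d$ is small. This polytope depends on how the $N$ inequalities are scaled, and the comparison becomes sharp for the following scaling.

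The \emph{analytic center} of a fiber is the point at which the product of the coordinates is largest. By Proposition \ref{fibers} it exists and is positive, and it is unique because $\sum\log a_{i}$ is strictly concave.

\begin{definition}
A presentation is \underline{balanced} if $F$ and $F'$ have the same analytic center $u$. In this case put $M=L\cap K^{\perp}$ and define the \underline{core} of the presentation to be
\[
S=\{f\in M_{+}\mid\langle f,u\rangle=1\}.
\]
\end{definition}

Every presentation can be balanced without changing its size. Let $e$ and $e'$ be the analytic centers of $F$ and $F'$, and let $D$ be the diagonal matrix with entries $\sqrt{e_{i}'/e_{i}}$. Then $(DL,\varphi D^{-1})$ is a presentation of $P$ with fibers $DF$ and $D^{-1}F'$. A diagonal map multiplies the product of the coordinates by a constant, so the new analytic centers are $De$ and $D^{-1}e'$. Both have coordinates $\sqrt{e_{i}e_{i}'}$.

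Next we describe the extremal polytopes. For $k\geq1$ let
\[
\Delta_{k}=\Big\{x\in\R^{k+1}\ \Big|\ \sum x_{i}=0\text{ and }x_{i}\geq-1\text{ for all }i\Big\}.
\]
This is a regular $k$-simplex centered at the origin. Its points have coordinates at most $k$, so $-\Delta_{k}\subseteq k\Delta_{k}$.

\begin{definition}
A \underline{profile} in $\R^{r}$ is a bounded set $T=A_{+}$, where $A\subseteq\R^{r}$ is an affine subspace containing a positive vector. For $k\geq1$ define
\[
P_{k}(T)=\bigcup_{t\in T}\,t_{1}\Delta_{k}\times\cdots\times t_{r}\Delta_{k}.
\]
\end{definition}

Let $W\subset(\R^{k+1})^{r}$ be the space of arrays $x=(x_{b,i})$ with $\sum_{i}x_{b,i}=0$ for $1\leq b\leq r$. Then $P_{k}(T)$ is the projection to $W$ of
\begin{equation}\label{lift}
\{(x,t)\in W\times A\mid x_{b,i}+t_{b}\geq0\text{ for all }b,i\}.
\end{equation}
The conditions $t_{b}\geq0$ need not be listed, since they follow by summing over $i$. Hence $P_{k}(T)$ is a polytope and
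\begin{equation}\label{model}
\dim P_{k}(T)=rk,\qquad\xc(P_{k}(T))\leq r(k+1),\qquad s(P_{k}(T))\leq k.
\end{equation}

\begin{example}
When $k=1$ we have $r=d$ and, up to linear isomorphism,
\[
P_{1}(T)=\{x\in\R^{d}\mid\text{there is a }t\in T\text{ with }|x_{b}|\leq t_{b}\text{ for all }b\}.
\]
The profile $\{\one\}$ gives the cube, and the standard simplex gives the cross-polytope. In the latter case the core is a cube, which $\pi$ maps onto $[-1/d,1/d]^{d}$. The profile
\[
T=\{t\in\R_{+}^{3}\mid t_{1}+t_{2}=1,\ t_{2}+t_{3}=2\}
\]
gives the polytope
\[
|x_{1}|+|x_{2}|\leq1,\qquad|x_{2}|+|x_{3}|\leq2,
\]
which has eight vertices, eight facets and an extension of size six.
\end{example}

We can now state the main theorem; its proof occupies Section \ref{proof}.

\begin{theorem}\label{main}
Every polytope $P$ of dimension $d\geq1$ satisfies
\begin{equation}\label{ineq}
\xc(P)\geq\Big(1+\frac{1}{s(P)}\Big)d.
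\end{equation}
Equality holds if and only if $P$ is affinely isomorphic to $P_{k}(T)$ for some integer $k\geq1$ and some profile $T$, and then $s(P)=k$.
\end{theorem}

\noindent The case $s(P)=1$ reads as follows:

\begin{corollary}\label{symmetric}
Every centrally symmetric $d$-polytope has extension complexity at least $2d$. Those with extension complexity exactly $2d$ are, up to affine isomorphism, the polytopes $P_{1}(T)$ with $T$ a profile in $\R^{d}$.
\end{corollary}

The polytopes $P_{1}(T)$ are invariant under all coordinate reflections. Polytopes with this property have at least $3^{d}$ nonempty faces \cite{CP}, \cite{SW}. Thus a counterexample to Kalai's conjecture would have extension complexity at least $2d+1$.

When $s(P)$ is not an integer, (\ref{ineq}) is strict. For real $s\geq1$, a product of $\lceil d/\lfloor s\rfloor\rceil$ simplices of dimension at most $\lfloor s\rfloor$ and total dimension $d$ shows that
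\[
d+\Big\lceil\frac{d}{s}\Big\rceil\leq
\min\{\xc(P)\mid\dim P=d,\ s(P)\leq s\}
\leq d+\Big\lceil\frac{d}{\lfloor s\rfloor}\Big\rceil .
\]
This determines the minimum for every $d$ and every integer $s$. We do not know its value when the two bounds differ.

\section{A Proof of Theorem \ref{main}}\label{proof}

The proof rests on two lemmas. The first collects the properties of the core; it is in part (b) that the choice of analytic centers is used.

\begin{lemma}\label{core}
Suppose that $-P\subseteq sP$. Consider a balanced presentation of $P$ of size $N$ with analytic center $u$ and core $S$.
\begin{enumerate}
\item[(a)] $\dim M=d+1$, $u\in M$ and $|u|=1$. The core is a $d$-polytope.
\item[(b)] The point $w=u^{-1}/N$ lies in the relative interior of $S$.
\item[(c)] $\langle w,\one\rangle\geq\sqrt{N}$, with equality only if $u=\one/\sqrt{N}$.
\item[(d)] $|f|^{2}\leq1+s$ for all $f\in S$.
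\item[(e)] Each vertex of $S$ has at most $N-d$ nonzero coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $K\subseteq L$, there is an orthogonal decomposition $L=M\oplus K$, so $\dim M=d+1$. By Proposition \ref{fibers} with $e=e'=u$, we have $u\in L\cap K^{\perp}$ and $\langle u,u\rangle=1$. Therefore
\[
E=\{f\in M\mid\langle f,u\rangle=1\}
\]
is an affine space of dimension $d$ containing the positive vector $u$. The set $S=E_{+}$ is bounded because $u$ is positive, and so it is a $d$-polytope.

(b) The positive vector $u$ maximizes $\sum\log a_{i}$ on $F=(u+K)_{+}$. The gradient of this function at $u$ is $u^{-1}$, so $u^{-1}\in K^{\perp}$. The same vector $u$ maximizes the same function on $F'=(u+L^{\perp})_{+}$, so $u^{-1}\in L$. Thus $w\in M$. Finally, $w$ is positive and $\langle w,u\rangle=1$.

(c) Two applications of the Cauchy--Schwarz inequality give
\[
\langle w,\one\rangle=\frac{1}{N}\sum_{i}\frac{1}{u_{i}}
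\geq\frac{N}{\sum_{i}u_{i}}\geq\frac{N}{\sqrt{N}\,|u|}=\sqrt{N}.
\]
Equality forces all the $u_{i}$ to be equal.

(d) A point $f\in S$ lies in both $L_{+}$ and $(K^{\perp})_{+}$. Apply (\ref{pairing}) with $a=c=f$ and $e=e'=u$.

(e) The polytope $S$ is cut out of the $d$-dimensional space $E$ by the inequalities $f_{i}\geq0$, and at least $d$ of them are tight at a vertex.
\end{proof}

The second lemma is needed only for the equality case. It is a special case of the kind of statement proved by Kaibel and Wolff \cite{KW}, who showed that simple $0/1$-polytopes are products of simplices. We give a direct proof.

\begin{lemma}\label{blocks}
Let $E\subseteq\R^{N}$ be an affine space of dimension $d$ and put $r=N-d$. Suppose that $E_{+}$ is a nonempty polytope, each of whose vertices is a $0/1$-vector with exactly $r$ ones. Then there is a partition of $\{1,\ldots,N\}$ into $r$ blocks such that $E$ consists of the vectors whose coordinates sum to $1$ on every block.
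\end{lemma}

\begin{proof}
Let $v$ be a vertex and let $B$ be its support. Then $v$ is the only point of $E$ at which the $d$ coordinates $f_{j}$, $j\notin B$, vanish. These are therefore affine coordinates on $E$, and $E$ is given by equations
\[
f_{b}=1-\sum_{j\notin B}\alpha_{bj}f_{j},\qquad b\in B.
\]
Fix $j\notin B$ and consider the face of $E_{+}$ on which $f_{i}=0$ for all $i\notin B\cup\{j\}$. Since $v_{b}=1>0$ for $b\in B$, this face is a segment of positive length starting at $v$. Its other endpoint is a vertex with $f_{j}>0$. At this vertex $f_{j}=1$ and $f_{b}=1-\alpha_{bj}$ for $b\in B$. As the vertex is a $0/1$-vector with $r$ ones, exactly one of the numbers $\alpha_{bj}$, $b\in B$, equals $1$, and the others vanish. The required blocks are the sets $\{b\}\cup\{j\notin B\mid\alpha_{bj}=1\}$ for $b\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=s(P)$, $N=\xc(P)$ and $r=N-d$. Translate $P$ so that $-P\subseteq sP$, and choose a balanced presentation of size $N$.

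\underline{\textit{Part I. The inequality.}} If $f$ is a vertex of $S$, then the Cauchy--Schwarz inequality on the support of $f$, together with Lemma \ref{core}(d) and (e), gives
\begin{equation}\label{vertex}
\langle f,\one\rangle^{2}\leq\#\{i\mid f_{i}\neq0\}\cdot|f|^{2}\leq r(1+s).
\end{equation}
A linear function attains its maximum over $S$ at a vertex. Hence, by Lemma \ref{core}(b) and (c),
\begin{equation}\label{chain}
\sqrt{N}\leq\langle w,\one\rangle\leq\max_{f\in S}\,\langle f,\one\rangle\leq\sqrt{r(1+s)}.
\end{equation}
Thus $N\leq(N-d)(1+s)$, that is, $Ns\geq(1+s)d$. This is (\ref{ineq}).

\underline{\textit{Part II. The polytopes $P_{k}(T)$ attain equality.}} Suppose that $P$ is affinely isomorphic to $P_{k}(T)$. By (\ref{model}) and Part I,
\[
\Big(1+\frac{1}{k}\Big)d\geq\xc(P)\geq\Big(1+\frac{1}{s}\Big)d\geq\Big(1+\frac{1}{k}\Big)d.
\]
So equality holds in (\ref{ineq}) and $s=k$.

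\underline{\textit{Part III. No other polytope attains equality.}} Suppose that $N=r(1+s)$. We determine first the core and then $P$.

\underline{\textit{Step i.}} All terms of (\ref{chain}) are now equal. Lemma \ref{core}(c) gives $u=\one/\sqrt{N}$. The function $\langle\,\cdot\,,\one\rangle$ attains its maximum over $S$ at the relative interior point $w$, so it equals $\sqrt{N}$ on all of $S$. Therefore equality holds throughout (\ref{vertex}) at every vertex. It follows that every vertex has exactly $r$ nonzero coordinates, each equal to $\sqrt{N}/r$.

Lemma \ref{blocks} thus applies to $(r/\sqrt{N})S$ and yields a partition into $r$ blocks. This polytope contains $(r/\sqrt{N})u=(r/N)\one$, so every block has $N/r=1+s$ elements. In particular $k=s$ is an integer. Since $S$ spans $M$, the space $M$ consists of the vectors whose $r$ block sums are equal.

\underline{\textit{Step ii.}} Index the coordinates by pairs $(b,i)$, where $b$ is the block. Let $W$ be the space of vectors whose block sums vanish, as in Section \ref{bound}. Then $W^{\perp}$ is the space of vectors that are constant on each block; identify it with $\R^{r}$ by listing these constants. By Step i,
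\[
M=W\oplus\R u,\qquad u\in W^{\perp},\qquad K\subseteq M^{\perp}\subseteq W^{\perp}.
\]
Hence $A=u+K$ is an affine subspace of $\R^{r}$, and $T=A_{+}=F$ is a profile by Proposition \ref{fibers}.

We have $L=W\oplus\R u\oplus K$, and $\tau=\langle\,\cdot\,,u\rangle$ vanishes on $W$ and on $K$. So the vectors of $L$ with $\tau=1$ are exactly the sums $x+t$ with $x\in W$ and $t\in A$. Such a sum is nonnegative exactly when $(x,t)$ belongs to the set (\ref{lift}). Moreover $\pi(x+t)=\pi(x)$, because $\pi$ vanishes at $u$ and on $K$. Therefore
\[
P=\pi(P_{k}(T)).
\]
Finally, $\varphi$ maps $M$ isomorphically onto $\R\times\R^{d}$, so $\pi$ maps $W=M\cap\ker\tau$ isomorphically onto $\R^{d}$.
\end{proof}

\section{Application: Approximation of Symmetric Bodies}

Since Theorem \ref{main} requires an inclusion rather than an exact symmetry, it applies to approximate formulations. Ben-Tal and Nemirovski \cite{BN} showed that approximating the Euclidean ball within a factor $1+\varepsilon$, for small $\varepsilon$, takes on the order of $d\log(1/\varepsilon)$ inequalities. The next bound holds for every symmetric body and every factor.

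\begin{proposition}\label{approx}
Let $B=-B$ be a convex body in $\R^{d}$ and let $\rho\geq1$. Every polytope $P$ with $B\subseteq P\subseteq\rho B$ satisfies
\[
\xc(P)\geq d+\lceil d/\rho\rceil.
\]
For every $d$ and every integer $\rho$, equality holds for some $B$ and $P$.
\end{proposition}

\begin{proof}
We have $-P\subseteq\rho B\subseteq\rho P$, so $s(P)\leq\rho$ and Theorem \ref{main} applies. For the second assertion, let $P$ be a product of $\lceil d/\rho\rceil$ regular simplices centered at the origin, of dimensions between $1$ and $\rho$ and total dimension $d$. Let $B$ be the product of their inscribed balls. The circumradius of a regular $k$-simplex is $k$ times its inradius, so $B\subseteq P\subseteq\rho B$. The polytope $P$ has $d+\lceil d/\rho\rceil$ facets.
\end{proof}

The \emph{Banach--Mazur distance} between convex bodies $P$ and $B$ of the same dimension is the least $\rho$ such that some affine copy of $P$ contains a translate of $B$ and is contained in a translate of $\rho B$. Milman's quotient of subspace theorem was extended to non-symmetric bodies by Milman and Pajor \cite{MP} and by Rudelson \cite{Rudelson}. It says that every convex body has a projection of a section that retains a fraction $1-\varepsilon$ of the dimension and whose distance from the Euclidean ball is bounded in terms of $\varepsilon$ alone. The simplex limits how good this bound can be, even if the ball is replaced by an arbitrary symmetric body.

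\begin{proposition}
Let $P$ be a $d$-dimensional affine image of an affine section of a simplex with $N$ vertices, where $d\geq1$. Then the Banach--Mazur distance from $P$ to any centrally symmetric body is at least $d/(N-d)$. This value is attained whenever $N-d$ divides $d$.
\end{proposition}

\begin{proof}
A section of the simplex has at most $N$ facets, so $\xc(P)\leq N$, and Theorem \ref{main} gives $s(P)\geq d/(N-d)$. Suppose that $B=-B$ and, after an affine change of $P$, that $B+y\subseteq P\subseteq\rho B+z$. Then
\[
-P\subseteq\rho B-z\subseteq\rho P-(\rho y+z).
\]
Taking $(\rho y+z)/(1+\rho)$ as the center shows that $s(P)\leq\rho$. If $k=d/(N-d)$ is an integer, the product of $N-d$ copies of $\Delta_{k}$ has $N$ facets and so is a section of a simplex with $N$ vertices. It is within distance $k$ of a product of balls, as in Proposition \ref{approx}.
\end{proof}

\noindent In particular, the distance is at least $(1-\varepsilon)/\varepsilon$ when $d\geq(1-\varepsilon)N$. Corollary \ref{symmetric} also extends to symmetries of any finite order.

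\begin{example}
Suppose that $P$ is invariant under a linear map $g$ of order $n\geq2$ that fixes no nonzero vector. For $x\in P$, the vector $x+gx+\cdots+g^{n-1}x$ is fixed by $g$ and hence vanishes. Thus $-x\in(n-1)P$, and
\[
\xc(P)\geq\frac{n}{n-1}\,d.
\]
Equality holds for the polytopes $P_{n-1}(T)$, where $g$ permutes the coordinates of each block cyclically.
\end{example}

\section{Appendix: Semidefinite Extensions}

The construction of the core also works for the cone of positive semidefinite matrices. Let $\mathcal{S}^{m}$ be the space of real symmetric $m\times m$ matrices with $\langle X,Y\rangle=\tr XY$. For a subset of $\mathcal{S}^{m}$, the subscript $+$ now selects its positive semidefinite elements.

\begin{definition}
A \underline{semidefinite presentation of size $m$} of a convex body $B\subset\R^{d}$ consists of a linear subspace $L\subseteq\mathcal{S}^{m}$ containing a positive definite matrix and a linear map $\varphi=(\tau,\pi):L\rightarrow\R\times\R^{d}$ such that $\tau>0$ on $L_{+}\setminus\{0\}$ and
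\[
B=\{\pi(X)\mid X\in L_{+},\ \tau(X)=1\}.
\]
\end{definition}

Counting dimensions gives $d\leq\binom{m+1}{2}-1$. A bound on the asymmetry improves this.

\begin{proposition}
If $-B\subseteq sB$ and $B$ has a semidefinite presentation of size $m$, then
\[
d\leq\binom{m+1}{2}-\binom{h+1}{2},\qquad\text{where }h=\Big\lceil\frac{m}{1+s}\Big\rceil.
\]
\end{proposition}

\begin{proof}
Define $K$, $F$ and $F'$ as before. The proof of Proposition \ref{fibers} goes through with the identity matrix in place of $\one$ and ``positive definite'' in place of ``positive,'' except that the fibers are now compact convex sets. The form of Farkas' lemma needed says that a linear functional on $L$ that is nonnegative on $L_{+}$ is represented by a positive semidefinite matrix. It holds because $L$ contains a positive definite matrix.

Let $Y$ and $Y'$ maximize the determinant on $F$ and $F'$. Following \cite{NT}, put
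\[
Z=Y^{1/2}\big(Y^{1/2}Y'Y^{1/2}\big)^{-1/2}Y^{1/2},\qquad G=Z^{-1/2}.
\]
Then $ZY'Z=Y$, so $GYG=G^{-1}Y'G^{-1}$; call this matrix $U$. Transporting the presentation by $X\mapsto GXG$ replaces the fibers by $GFG$ and $G^{-1}F'G^{-1}$. We may therefore assume that $U$ maximizes the determinant on both fibers.

The gradient of $\log\det$ at $U$ is $U^{-1}$. As in Lemma \ref{core}, it follows that $U$ and $U^{-1}$ lie in $M=L\cap K^{\perp}$ and that $\tr U^{2}=1$. The core
\[
S=\{X\in M_{+}\mid\langle X,U\rangle=1\}
\]
is a compact convex set of dimension $d$ on which $\tr X^{2}\leq1+s$. It contains $U^{-1}/m$, whose trace is at least $\sqrt{m}$ by the computation of Lemma \ref{core}(c) applied to the eigenvalues of $U$. Hence some extreme point $X$ of $S$ has $\tr X\geq\sqrt{m}$. If $X$ has rank $j$, then
\[
m\leq(\tr X)^{2}\leq j\tr X^{2}\leq j(1+s),
\]
so $j\geq h$.

We finish with the rank argument of Barvinok \cite{Barvinok} and Pataki \cite{Pataki}. The symmetric matrices with range contained in that of $X$ form a space of dimension $\binom{j+1}{2}$. If this space had a nonzero element $H$ in common with the $d$-dimensional space $M\cap U^{\perp}$, then $X\pm\varepsilon H$ would lie in $S$ for small $\varepsilon$, and $X$ would not be extreme. Therefore $d+\binom{j+1}{2}\leq\binom{m+1}{2}$.
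\end{proof}

For a symmetric body this gives $d\leq3m^{2}/8+m/4$, which the disk attains with $m=2$. We do not claim that the bound is sharp for large $m$.

\end{document}
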